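\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\al{\alpha}
\def\be{\beta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\na{\nabla}
\def\tw{\widetilde w}

\title{A short proof of the existence of extremal functions for the Moser--Trudinger inequality of Adimurthi--Druet type in $W^{1,N}(\R^N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification}: 46E35, 26D10.}
\footnotetext{\emph{Key words and phrases}: Moser--Trudinger inequality, extremal function, doubling inequality.}}

\begin{abstract}
We give an elementary proof of V.~H.~Nguyen's theorem on the existence and nonexistence of maximizers for the Moser--Trudinger inequality of Adimurthi--Druet type in $W^{1,N}(\R^N)$, in both the subcritical and the critical case. To rule out concentration, we remove from a radial function the annulus that carries the middle half of its Dirichlet energy, close the gap, and renormalize. H\"older's inequality shows that this improves every sufficiently concentrated competitor. The proof needs no Euler--Lagrange equation, blow-up analysis, Green function or Carleson--Chang estimate, and the concentration level is never computed. No Moser--Trudinger inequality is assumed: the finiteness of the critical supremum comes out of the same argument.
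\end{abstract}

\section{Introduction}

Let $N\geq2$ and let $\Omega\subset\R^N$ be a bounded domain. Functions in $W^{1,N}_0(\Omega)$ may be unbounded, but they are exponentially integrable \cite{Trudinger}. Moser \cite{Moser} found the sharp form of this fact:
\begin{equation}\label{eq:Moser}
\sup_{u\in W^{1,N}_0(\Omega),\ \|\na u\|_N\leq1}\int_\Omega e^{\be|u|^{\frac N{N-1}}}dx<\infty
\quad\Longleftrightarrow\quad \be\leq\be_N:=N\omega_{N-1}^{\frac1{N-1}},
\end{equation}
where $\omega_{N-1}$ is the area of the unit sphere of $\R^N$. Adimurthi and Druet \cite{AD} for $N=2$, and Yang \cite{Yang} for $N\geq3$, showed that the exponent may be multiplied by $(1+\al\|u\|_N^N)^{1/(N-1)}$ as long as $\al$ stays below the first Dirichlet eigenvalue of the $N$-Laplacian.

On the whole space one replaces the exponential by $\Phi_N(t)=\sum_{k\geq N-1}t^k/k!$ and uses the norm $\|u\|_{W^{1,N}}=(\|\na u\|_N^N+\|u\|_N^N)^{1/N}$. For $\be>0$ and $\al\geq0$, put
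\begin{equation}\label{eq:MT}
MT(N,\be,\al)=\sup_{\|u\|_{W^{1,N}}\leq1}\int_{\R^N}\Phi_N\Big(\be(1+\al\|u\|_N^N)^{\frac1{N-1}}|u|^{\frac N{N-1}}\Big)dx.
\end{equation}
The finiteness of $MT(N,\be_N,\al)$ is due to Ruf \cite{Ruf} and Li and Ruf \cite{LiRuf} for $\al=0$, and to do \'O and de Souza \cite{doO15,doO16} for $0<\al<1$.

Extremal functions for \eqref{eq:Moser} on a ball were first obtained by Carleson and Chang \cite{CC}. For \eqref{eq:MT} with $\al=0$ they were studied in \cite{Ruf,LiRuf} and by Ishiwata \cite{Ishiwata}, who found that they may fail to exist when $N=2$. The case $\al>0$ was treated by Nguyen \cite{Nguyen}. His result involves the Gagliardo--Nirenberg constant
\[
B_2=\sup_{0\neq\phi\in W^{1,2}(\R^2)}\frac{\|\phi\|_4^4}{\|\na\phi\|_2^2\|\phi\|_2^2}.
\]
The function $\phi=(1+|x|^2)^{-2}$ has $\|\phi\|_4^4=\pi/7$, $\|\na\phi\|_2^2=4\pi/5$ and $\|\phi\|_2^2=\pi/3$, so
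\begin{equation}\label{eq:B2}
B_2\geq\frac{15}{28\pi}>\frac1{2\pi}.
\end{equation}
Our purpose is to give a short proof of the two theorems of \cite{Nguyen}.

\begin{theorem}\label{thm:main}
Let $N\geq2$ and $0\leq\al<1$. The supremum $MT(N,\be,\al)$ is finite, and is attained by a function with $\|u\|_{W^{1,N}}=1$, in each of the following cases.
\begin{description}
\item[(i) Subcritical case.] Either $N\geq3$ and $0<\be<\be_N$, or $N=2$ and $\frac{2(1+2\al)}{(1+\al)^2B_2}<\be<\be_2$.
\item[(ii) Critical case.] $\be=\be_N$ and $\al<\al_0$, where $\al_0\in(0,1)$ depends only on $N$.
\end{description}
On the other hand, there is $\be_*>0$ such that $MT(2,\be,\al)$ is not attained whenever $0<\be\leq\be_*$ and $0\leq\al<1$.
\end{theorem}

\begin{theorem}\label{thm:one}
In every dimension $N\geq2$, $MT(N,\be_N,1)=\infty$.
\end{theorem}

Here is an outline of the proof. After symmetrization and scaling, the whole problem is governed by one continuous function $A$ on $[0,1)$, a normalized subcritical supremum. Vanishing corresponds to the endpoint $0$ and concentration to the endpoint $1$. The critical case follows from the doubling inequality
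\begin{equation}\label{eq:intro}
2A(1-2\ep)>A(1-\ep)\qquad\text{for all small }\ep>0.
\end{equation}
To prove it, we take a maximizer for $A(1-\ep)$ and delete the annulus that carries the middle half of its Dirichlet energy. We dilate and lower the inner part so as to close the gap, and multiply the result by $2^{1/N}$. By H\"older's inequality the exponential integral over the inner part does not decrease. The outer part gains a definite amount, while the deleted annulus contributed almost nothing.

Let us compare this with earlier work. Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:one} were also obtained by Lu and Zhu \cite{LuZhu}. Both \cite{Nguyen} and \cite{LuZhu} prove (ii) by blow-up analysis: they bound the concentration level using a Green function and the theorem of Carleson and Chang, and then exceed this level with a test function. For $\al=0$, Nguyen \cite{Nguyen2} later removed the blow-up analysis, while keeping the Green function, the Carleson--Chang lemma and the comparison with the concentration level. For the ball there are other routes. Mancini and Martinazzi \cite{MM} use energy expansions of radial solutions on the disk. Li and Sun \cite{LiSun} use a dual variational principle, in which the concentration level is evaluated on explicit functions and then exceeded by a perturbation. Inequality \eqref{eq:intro} replaces both the computation of this level and the test function that exceeds it.

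Several of our ingredients are known, and are reproved here in the form we need. The logarithmic variable and the function in Lemma~\ref{lem:Moser} are Moser's \cite{Moser}. The finiteness of $A$ is the inequality of Adachi and Tanaka \cite{AT}, and its attainment is due to Ishiwata, Nakamura and Wadade \cite{INW}. Proposition~\ref{prop:reduction} is a variant of the scaling identity of Lam, Lu and Zhang \cite{LLZ17} (see also \cite{CST}), which has been applied to extremal functions in \cite{LLZ19,dOdO,GuoLiu}. Vanishing is excluded by the expansion used in \cite{Ishiwata,Nguyen}. Subtracting a constant from a function and renormalizing is familiar from the proof of the inequality by Lam and Lu \cite{LamLu}, and splitting a radial function at a fixed fraction of its energy appears in \cite{IMNS}. What is new, to our knowledge, is the deletion of an intermediate annulus and the resulting inequality \eqref{eq:intro}.

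Beyond standard real analysis we use only the P\'olya--Szeg\H{o} principle \cite{BZ}: if $u\in W^{1,N}(\R^N)$, then the symmetric decreasing rearrangement $u^*$ of $|u|$, which is equimeasurable with $|u|$, belongs to $W^{1,N}(\R^N)$ and satisfies $\|\na u^*\|_N\leq\|\na u\|_N$. Throughout, $q=N/(N-1)$, $c_N=1/(N-1)!$ and $t_+=\max\{t,0\}$. We shall use H\"older's inequality for two terms in the form
\begin{equation}\label{eq:Holder}
(1-\sigma)^{\frac1N}x^{\frac1q}+\sigma^{\frac1N}y^{\frac1q}\leq(x+y)^{\frac1q},\qquad x,y\geq0,\quad0\leq\sigma\leq1.
\end{equation}

Section~\ref{sec:sub} contains the reduction to the function $A$, the subcritical case and the nonexistence result. Section~\ref{sec:crit} treats the critical case, and Section~\ref{sec:one} proves Theorem~\ref{thm:one}.

\section{The subcritical case and nonexistence in the plane}\label{sec:sub}

For a nonnegative, nondecreasing, locally absolutely continuous function $w$ on $\R$, set
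\[
D(w)=\int_\R (w')^N\,dt,\qquad M(w)=\int_\R w^Ne^{-t}\,dt,\qquad I(w)=\int_\R\Phi_N(w^q)e^{-t}\,dt.
\]
Let $X$ be the set of such functions with $D(w)$ and $M(w)$ finite. A nonzero $w\in X$ is not constant, so $D(w)>0$. Define
\[
A(\ka)=\sup\Big\{\frac{I(w)}{M(w)}:\ w\in X,\ D(w)=\ka\Big\}\quad(0<\ka<1),\qquad A(0)=c_N.
\]
A translation of $w$ preserves $D$ and multiplies $M$ and $I$ by the same factor. We may therefore prescribe any positive value of $M(w)$ in this supremum.

\begin{lemma}\label{lem:point}
Let $w\in X$ and $M(w)\leq1$.
\begin{description}
\item[(a)] $w(t)\leq e^{t/N}$ for all $t\in\R$. In particular $w\leq1$ on $(-\infty,0]$.
\item[(b)] If $t\geq0$ and $\rho$ is a positive step function with $\int_0^t\rho^{1-N}(w')^N\leq\sigma<1$, then $w(t)^q\leq(1-\sigma)^{1-q}+\int_0^t\rho$.
\item[(c)] For each $\ka\in(0,1)$ there are $\gamma\in(0,1)$ and $C$, depending only on $N$ and $\ka$, such that $w(t)^q\leq C+\gamma t$ whenever $t\geq0$ and $\int_0^t(w')^N\leq\ka$.
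\end{description}
\end{lemma}

\begin{proof}
By monotonicity $w(t)^Ne^{-t}\leq\int_t^\infty w(r)^Ne^{-r}dr\leq1$, which is (a). By (a) and H\"older's inequality, $w(t)\leq1+\sigma^{1/N}(\int_0^t\rho)^{1/q}$, and (b) follows from \eqref{eq:Holder} with $x=(1-\sigma)^{1-q}$. For (c), take $\rho\equiv\gamma$, where $\gamma<1$ is chosen so that $\gamma^{1-N}\ka<1$.
\end{proof}

Let $K=\{v\in X:D(v)\leq1,\ M(v)\leq1\}$. For $0\leq\ka<1$ and $v\in X$, put
\[
G(\ka,v)=\int_\R\sum_{k\geq N}\frac{\ka^{\frac k{N-1}-1}}{k!}\,v^{qk}e^{-t}\,dt.
\]

\begin{lemma}\label{lem:A}
The function $A$ is finite and continuous on $[0,1)$, and
\begin{equation}\label{eq:AG}
A(\ka)=c_N+\max_{v\in K}G(\ka,v).
\end{equation}
For $0<\ka<1$ the supremum defining $A(\ka)$ is attained.
\end{lemma}

\begin{proof}
The elements of $K$ satisfy $0\leq v(t)\leq e^{t/N}$ and $|v(t)-v(r)|\leq|t-r|^{1/q}$. By the Arzel\`a--Ascoli theorem, Fatou's lemma and the weak lower semicontinuity of the $L^N$ norm, $K$ is compact for locally uniform convergence.

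Fix $\ka_1\in(0,1)$, and let $\ka\leq\ka_1$ and $v\in K$. For $t\leq0$, Lemma~\ref{lem:point}(a) bounds the integrand of $G(\ka,v)$ by $e\,v^{qN}e^{-t}\leq e\cdot e^{(q-1)t}$. For $t\geq0$, the integrand is at most $\ka_1^{-1}\exp\big((\ka_1^{1/N}v)^q-t\big)$, which is at most $Ce^{-(1-\gamma)t}$ by Lemma~\ref{lem:point}(c). By dominated convergence, $G$ is continuous on $[0,1)\times K$. Hence the maximum in \eqref{eq:AG} exists, is continuous in $\ka$, and vanishes at $\ka=0$.

Now let $\ka>0$. For nonzero $v\in K$, replace $v$ by $v/D(v)^{1/N}$ and then translate it so that $M=1$. Neither step decreases $G(\ka,v)/M(v)$, and initially $M(v)\leq1$. So the maximum over $K$ is attained at some $v$ with $D(v)=M(v)=1$. For every $v$ with this normalization, $w=\ka^{1/N}v$ satisfies $D(w)=M(w)=\ka$ and $I(w)/M(w)=c_N+G(\ka,v)$. This proves \eqref{eq:AG} and the attainment.
\end{proof}

We return to $\R^N$. Let $u\in W^{1,N}(\R^N)$ be nonnegative, radial and nonincreasing. For $\lambda>0$ define $w$ by
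\begin{equation}\label{eq:change}
w(t)=\lambda^{1/q}u(x),\qquad|x|=Ne^{-t/N}.
\end{equation}
This is a bijection from the set of such $u$ onto $X$. In these coordinates the volume element is $\be_N^{N-1}e^{-t}dt$ and $|\na u|=\lambda^{-1/q}e^{t/N}w'$. Therefore
\begin{equation}\label{eq:dictionary}
\begin{gathered}
D(w)=\Big(\frac\lambda{\be_N}\Big)^{N-1}\|\na u\|_N^N,\qquad M(w)=\Big(\frac\lambda{\be_N}\Big)^{N-1}\|u\|_N^N,\\
\int_{\R^N}\Phi_N(\lambda u^q)\,dx=\be_N^{N-1}I(w).
\end{gathered}
\end{equation}

Given $0<\be\leq\be_N$ and $0\leq\al\leq1$, put $\theta=(\be/\be_N)^{N-1}$ and
\begin{equation}\label{eq:f}
f(a)=a(1+\al a)\,A\big(\theta(1-a)(1+\al a)\big),\qquad0<a\leq1.
\end{equation}
Since $(1-a)(1+\al a)\leq1-a^2<1$, the function $f$ is well defined and continuous on $(0,1]$.

\begin{proposition}\label{prop:reduction}
We have $MT(N,\be,\al)=\be^{N-1}\sup_{0<a<1}f(a)$. The supremum $MT(N,\be,\al)$ is attained if and only if $f$ has a maximum on the open interval $(0,1)$, and in that case there is a maximizer of norm one.
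\end{proposition}

\begin{proof}
Replacing a nonzero admissible $u$ by $u^*/\|u^*\|_{W^{1,N}}$ does not decrease the integral in \eqref{eq:MT}. It is thus enough to consider nonnegative, radial, nonincreasing $u$ with $\|u\|_N^N=a$ and $\|\na u\|_N^N=1-a$ for some $a\in(0,1)$. Fix $a$ and take $\lambda=\be(1+\al a)^{1/(N-1)}$ in \eqref{eq:change}. By \eqref{eq:dictionary}, these $u$ correspond exactly to the $w\in X$ with
\[
D(w)=\theta(1-a)(1+\al a),\qquad M(w)=\theta a(1+\al a),
\]
and the integral in \eqref{eq:MT} equals $\be_N^{N-1}I(w)$. By Lemma~\ref{lem:A} and translation, it has a maximum on this class, equal to $\be^{N-1}f(a)$.
\end{proof}

The next lemma excludes the endpoint $a=1$.

\begin{lemma}\label{lem:vanish}
Assume that $N\geq3$, or that $N=2$ and $\be>\frac{2(1+2\al)}{(1+\al)^2B_2}$. Then $f(a)>f(1)$ for some $a\in(0,1)$.
\end{lemma}

\begin{proof}
Keeping only the first term of $G$ in \eqref{eq:AG}, we get
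\[
A(\ka)\geq c_N+b\,\ka^{\frac1{N-1}},\qquad b=\frac1{N!}\sup_{v\in K}\int_\R v^{qN}e^{-t}dt>0.
\]
Consequently, as $h\downarrow0$,
\[
f(1-h)-f(1)\geq b\,\theta^{\frac1{N-1}}(1+\al)^q\,h^{\frac1{N-1}}-c_N(1+2\al)h+o(h).
\]
For $N\geq3$ the right side is positive when $h$ is small.

Let $N=2$. By rearrangement and scaling, $B_2$ is the supremum of $\|u\|_4^4$ over nonnegative, radial, nonincreasing $u$ with $\|\na u\|_2=\|u\|_2=1$. For such $u$, \eqref{eq:change} with $\lambda=\be_2=4\pi$ gives $w\in K$ with $\int_\R w^4e^{-t}dt=4\pi\|u\|_4^4$. Hence $b\geq2\pi B_2$, and the coefficient of $h$ above is at least $\frac12\be B_2(1+\al)^2-(1+2\al)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\theta<1$, setting $f(0)=0$ extends $f$ continuously to $[0,1]$. By Lemma~\ref{lem:vanish} its maximum is attained in $(0,1)$. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

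\begin{proof}[Proof of the nonexistence statement]
Let $N=2$. By \eqref{eq:AG}, $(A(\ka)-1)/\ka$ is nondecreasing, so there is $L\geq1$ with $A(\ka)\leq1+L\ka$ for $\ka\leq1/2$. Suppose that $\theta=\be/(4\pi)\leq1/(2L)$. Then, for $0<a<1$,
\[
f(a)\leq(1+\al)a\big(1+2L\theta(1-a)\big)\leq(1+\al)a(2-a)<1+\al=f(1).
\]
As $f$ is continuous at $1$, it has no maximum on $(0,1)$. By Proposition~\ref{prop:reduction} we may take $\be_*=2\pi/L$.
\end{proof}

\section{The critical case}\label{sec:crit}

Put $H(\ep)=\ep A(1-\ep)$. This function is positive and continuous on $(0,1]$.

\begin{lemma}\label{lem:Moser}
We have $\liminf_{\ep\to0}H(\ep)>0$. In particular, $A(1-\ep)\to\infty$ as $\ep\to0$.
\end{lemma}

\begin{proof}
The function $w(t)=(\ep(1-\ep))^{1/N}\min\{t_+,1/\ep\}$ has $D(w)=1-\ep$ and $M(w)\leq N!\,\ep$. For $t\geq1/\ep$ we have $w^q=(1-\ep)^{q-1}/\ep\geq1/\ep-1$. Hence
\[
N!\,H(\ep)\geq I(w)\geq\Phi_N(1/\ep-1)\,e^{-1/\ep}\longrightarrow e^{-1}.\qedhere
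\]
\end{proof}

The following proposition is the main step of the paper.

\begin{proposition}\label{prop:doubling}
As $\ep\to0$,
\[
2A(1-2\ep)\geq A(1-\ep)+c_N-o(1).
\]
In particular, $H(2\ep)>H(\ep)$ for all sufficiently small $\ep>0$.
\end{proposition}

\begin{proof}
In this proof $C$ denotes constants depending only on $N$. Let $0<\ep<1/4$. By Lemma~\ref{lem:A} there is $w\in X$ with $D(w)=1-\ep$, $M(w)=1$ and $I(w)=A(1-\ep)$. Choose $s\in\R$ and $\ell>0$ such that
\[
\int_{-\infty}^s(w')^Ndt=\frac14,\qquad\int_s^{s+\ell}(w')^Ndt=\frac12.
\]

\emph{Step 1: $s$ is large.} Define $\delta\in(0,1)$ by $\delta^{1-N}=16/15$. Let $\rho=3/2$ on $[0,s_+]$ and $\rho=\delta$ on $(s_+,\infty)$. Then
\[
\int_0^\infty\rho^{1-N}(w')^Ndt\leq\frac23\cdot\frac14+\frac{16}{15}\cdot\frac34=\frac{29}{30},
\]
so Lemma~\ref{lem:point}(b) gives
\[
w(t)^q-t\leq C+\tfrac12\min\{t,s_+\}-(1-\delta)(t-s_+)_+,\qquad t\geq0.
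\]
For $t\leq0$ we have $w\leq1$, hence $\Phi_N(w^q)\leq e\,w^N$. Integrating over the two half-lines yields
\begin{equation}\label{eq:slarge}
A(1-\ep)=I(w)\leq Ce^{s_+/2}.
\end{equation}
By Lemma~\ref{lem:Moser}, $s\to\infty$ as $\ep\to0$. From now on we assume $s\geq1$, and we put
\[
\eta=\int_s^\infty(2+t^{1/q})^Ne^{-t}dt\leq Cs^{N-1}e^{-s}.
\]
By \eqref{eq:slarge},
\begin{equation}\label{eq:eta}
\eta\to0\qquad\text{and}\qquad\eta\,A(1-\ep)\to0.
\end{equation}

\emph{Step 2: deleting $[s,s+\ell]$.} Let $d=w(s+\ell)-w(s)$ and
\[
\tw(t)=\begin{cases}2^{1/N}w(t),&t\leq s,\\ 2^{1/N}\big(w(t+\ell)-d\big),&t\geq s.\end{cases}
\]
This function is nonnegative, nondecreasing and locally absolutely continuous, and
\[
D(\tw)=2\big(1-\ep-\tfrac12\big)=1-2\ep.
\]
Both $w$ and $\tw$ are at most $2$ at $t=0$ and have $D<1$. By H\"older's inequality, both are at most $2+t^{1/q}$ for $t\geq0$. It follows that
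\begin{equation}\label{eq:mass}
M(\tw)\leq2+\eta,\qquad\int_{-\infty}^sw^Ne^{-t}dt\geq1-\eta,\qquad\int_s^\infty\big(e^{\tw^q}-\Phi_N(\tw^q)\big)e^{-t}dt\leq C\eta.
\end{equation}

\emph{Step 3: comparing $I(\tw)$ with $I(w)$.} We treat the three pieces of $w$ in turn.

On $(-\infty,s]$ every term in the series of $\Phi_N$ increases when $w$ is replaced by $\tw$, and the first term $c_Nw^N$ is doubled. By \eqref{eq:mass},
\begin{equation}\label{eq:outer}
\int_{-\infty}^s\Phi_N(\tw^q)e^{-t}dt\geq\int_{-\infty}^s\Phi_N(w^q)e^{-t}dt+c_N(1-\eta).
\end{equation}

For $t\in[s,s+\ell]$ we have $\int_0^t(w')^N\leq3/4$. Lemma~\ref{lem:point}(c) with $\ka=3/4$ gives
\begin{equation}\label{eq:neck}
\int_s^{s+\ell}\Phi_N(w^q)e^{-t}dt\leq C\int_s^\infty e^{-(1-\gamma)t}dt=o(1).
\end{equation}

Finally, $d\leq2^{-1/N}\ell^{1/q}$ by H\"older's inequality. For $t\geq s$, \eqref{eq:Holder} with $\sigma=1/2$ then gives
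\[
w(t+\ell)=d+2^{-1/N}\tw(t)\leq2^{-1/N}\ell^{1/q}+2^{-1/N}\tw(t)\leq\big(\ell+\tw(t)^q\big)^{1/q}.
\]
In other words,
\[
\tw(t)^q-t\geq w(t+\ell)^q-(t+\ell),\qquad t\geq s.
\]
We exponentiate, integrate and use \eqref{eq:mass} to obtain
\begin{equation}\label{eq:inner}
\int_s^\infty\Phi_N(\tw^q)e^{-t}dt\geq\int_{s+\ell}^\infty\Phi_N(w^q)e^{-t}dt-C\eta.
\end{equation}

Together, \eqref{eq:outer}, \eqref{eq:neck} and \eqref{eq:inner} give $I(\tw)\geq A(1-\ep)+c_N-o(1)$. Therefore, by \eqref{eq:mass} and \eqref{eq:eta},
\[
2A(1-2\ep)\geq\frac{2I(\tw)}{M(\tw)}\geq(1-\eta)I(\tw)\geq A(1-\ep)+c_N-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Choose $\ep_0\in(0,1/2)$ such that $H(2\ep)>H(\ep)$ for $0<\ep\leq\ep_0$. Let $\ep_1$ be a maximum point of $H$ on $[\ep_0/2,\ep_0]$. Repeated doubling takes any smaller $\ep$ into this interval, so
\begin{equation}\label{eq:gap}
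H(\ep)\leq H(\ep_1)<H(2\ep_1),\qquad0<\ep\leq\ep_0.
\end{equation}
Set $\al_0=1-H(\ep_1)/H(2\ep_1)\in(0,1)$.

Let $\be=\be_N$ and $0\leq\al<1$. Then $\theta=1$ and $(1-a)(1+\al a)=1-\ep(a)$, where $\ep(a)=a(1-\al+\al a)$ is an increasing homeomorphism of $(0,1]$. By \eqref{eq:f},
\[
f(a)=\Big(1+\frac\al{1-\al+\al a}\Big)H(\ep(a)),
\]
and hence
\begin{equation}\label{eq:fH}
H(\ep(a))\leq f(a)\leq\frac{H(\ep(a))}{1-\al}.
\end{equation}
By \eqref{eq:gap} and continuity, $H$ is bounded on $(0,1]$. Thus $MT(N,\be_N,\al)<\infty$ for every $\al\in[0,1)$.

Now suppose that $\al<\al_0$. For all $a$ with $\ep(a)\leq\ep_0$, \eqref{eq:gap} and \eqref{eq:fH} give
\[
f(a)\leq\frac{H(\ep_1)}{1-\al}<H(2\ep_1)\leq\sup_{(0,1]}f.
\]
So $f$ attains its supremum over $(0,1]$ on the compact interval $\{a:\ep(a)\geq\ep_0\}$. By Lemma~\ref{lem:vanish} it does not attain it at $a=1$. The lemma applies also when $N=2$, because \eqref{eq:B2} gives
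\[
\frac{2(1+2\al)}{(1+\al)^2B_2}\leq\frac2{B_2}<4\pi=\be_2.
\]
Proposition~\ref{prop:reduction} now provides a maximizer of norm one.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

For $\be=\be_N$ and $\al=1$, formula \eqref{eq:f} gives
\[
f(a)=a(1+a)A(1-a^2)\geq\frac{H(a^2)}a.
\]
By Lemma~\ref{lem:Moser} the right side tends to infinity as $a\to0$. Hence $MT(N,\be_N,1)=\infty$ by Proposition~\ref{prop:reduction}.\qed

\end{document}
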